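# A multiple addition theorem for tame arrangements

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that tameness is preserved when arbitrarily many admissible hyperplanes are added to a free arrangement, provided that they cross normally, up to codimension $\ell-2$, on its complement. No local freeness is assumed, and the added hyperplanes may meet arbitrarily along the free arrangement. When they cross normally in all codimensions, we determine the graded Betti numbers of all modules of logarithmic forms in terms of a matroid. As applications, every multiarrangement over an infinite field is the Ziegler restriction of a combinatorially tame arrangement, and all paving arrangements are tame.

## 1. Introduction

Let $\mathbb K$ be a field, $V=\mathbb K^\ell$ with $\ell\ge 2$, and $S=\mathbb K[x_1,\dots,x_\ell]$. An arrangement $\mathcal A$ is a finite set of linear hyperplanes $H=\ker\alpha_H$ in $V$, not necessarily essential. Put $Q(\mathcal A)=\prod_{H\in\mathcal A}\alpha_H$. For a flat $X\in L(\mathcal A)$, put $\mathcal A_X=\{H\in\mathcal A\mid H\supset X\}$. Let $D(\mathcal A)$ be the module of logarithmic derivations. We grade derivations and forms by the degrees of their coefficients, and the generator of $S[a]$ has degree $-a$.

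**Definition 1.1.** The module $\Omega^p(\mathcal A)$ consists of the forms $\omega\in Q(\mathcal A)^{-1}\Omega^p_V$ such that $d\alpha_H\wedge\omega$ has no pole along $H$, for every $H\in\mathcal A$. The arrangement is **tame** if $\operatorname{pd}_S\Omega^p(\mathcal A)\le p$ for all $p$.

Tameness goes back to Orlik and Terao [OT2]. It is the standing hypothesis of many theorems on master functions [CDFV], Solomon–Terao algebras [AMMN] and $D$-modules [W], but it is difficult to verify. Free arrangements and arrangements of rank at most three are tame, and so are generic arrangements by Rose and Terao [RT].

The general criteria beyond these cases rely on local freeness. Recall that $\mathcal A$ is **locally free along** $H$ if $\mathcal A_X$ is free for all flats $0\ne X\subset H$. Mustață and Schenck [MS] proved that $\mathcal A$ is tame if all its proper localizations are free and $\operatorname{pd}_S\Omega^1(\mathcal A)=1$. Abe [A] proved addition theorems for tameness under local freeness along the added hyperplane, together with the following result.

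**Theorem 1.2** ([A, Theorems 1.8 and 1.9]). *Let $\mathcal A$ be tame and locally free along $H\in\mathcal A$. Then the Ziegler restriction $(\mathcal A^H,m^H)$ is tame. If $\mathcal A\setminus\{H\}$ is also tame, then $\mathcal A^H$ is tame.*

Our aim is to prove tameness when the non-free locus is large and complicated. We need the following notions.

**Definition 1.3.** Let $\mathcal A'\neq\emptyset$ be free with exponents $(1,d_2,\dots,d_\ell)$, where $1$ is the degree of the Euler derivation and $0\le d_2\le\dots\le d_\ell=:d$.

1. A hyperplane $H\notin\mathcal A'$ is **admissible** if $|\mathcal A'|-|\{L\cap H\mid L\in\mathcal A'\}|=d$.
2. Let $\mathcal B$ be a finite set of admissible hyperplanes and $\mathcal A=\mathcal A'\cup\mathcal B$. A flat of $\mathcal A$ is **interior** if it lies in no hyperplane of $\mathcal A'$.
3. We say that $\mathcal B$ **crosses normally up to codimension** $c$ if $|\mathcal A_X|=\operatorname{codim}X$ for every interior flat $X$ of codimension at most $c$.

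Every nonempty arrangement has this form. Indeed, if $\mathcal A'$ is a single hyperplane, then $d=0$ and every other hyperplane is admissible. Our first main result is the following.

**Theorem 1.4 (Multiple addition theorem for tameness).** *Let $\mathcal A'\ne\emptyset$ be free, and let $\mathcal B$ be a finite set of admissible hyperplanes which crosses normally up to codimension $\ell-2$. Then $\mathcal A'\cup\mathcal B$ is tame.*

There is no bound on $|\mathcal B|$, and no condition on the flats inside the hyperplanes of $\mathcal A'$.

Theorem 1.4 follows from a structure theorem which needs no crossing hypothesis. In §4 we attach to $\mathcal B$ a loopless matroid $M$ with ground set $\mathcal B$. Let $r$ be its rank, and let $(e_1,\dots,e_{\ell-r})=(1,d_2,\dots,d_{\ell-r})$. For $J\subset\{1,\dots,\ell-r\}$, put $e_J=\sum_{j\in J}e_j$. For any matroid $M'$ with Tutte polynomial $T_{M'}$, define $h_i(M')$ by
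$$T_{M'}(x,0)=\sum_i h_i(M')\,x^{\operatorname{rk}M'-i}.$$

**Theorem 1.5.** *Let $\mathcal A'\ne\emptyset$ be free, let $\mathcal B$ be any finite set of admissible hyperplanes, and let $\mathcal A=\mathcal A'\cup\mathcal B$. For $0\le p\le\ell$ there is a graded submodule $\widetilde\Omega^p\subset\Omega^p(\mathcal A)$, equal to $\Omega^p(\mathcal A)$ in codimension one, with the following properties.*

1. *The $i$-th term of its minimal free resolution is*
$$\bigoplus_{T\text{ a flat of }M}\ \ \bigoplus_{|J|=p-i-\operatorname{rk}T} S\big[\,|T|+d(i+\operatorname{rk}T)+e_J\,\big]^{\oplus h_i(M/T)}.$$
*In particular, $\operatorname{pd}_S\widetilde\Omega^p\le p$.*

2. *If $\mathcal B$ crosses normally up to codimension $p+1$, then $\widetilde\Omega^p=\Omega^p(\mathcal A)$. The converse holds when $p\le\ell-1$.*

3. *With $v=yx^{-d}$ and $w=x^{-1}-1$,*
$$\sum_p\operatorname{Hilb}(\widetilde\Omega^p;x)\,y^p=\frac{\prod_j(1+yx^{-e_j})}{(1-x)^\ell}\,(vw)^r\,T_M\Big(1+\frac{1+v}{vw},\ \frac1x\Big).$$

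Suppose that the forms $\alpha_H$, $H\in\mathcal B$, are independent and that $\bigcap_{H\in\mathcal B}H$ is interior. Then all these resolutions have length zero, and we recover the multiple addition theorem for freeness of Abe, Barakat, Cuntz, Hoge and Terao [ABCHT]. When $\mathcal A$ is generic, we recover the Betti numbers of Rose–Terao [RT] and Yuzvinsky [Y].

Our second main result shows that, once local freeness is dropped from Theorem 1.2, tameness imposes no condition at all on the Ziegler restriction.

**Theorem 1.6.** *Let $\mathbb K$ be infinite and let $(\mathcal C,m)$ be any multiarrangement in $\mathbb K^{\ell-1}$. Then $(\mathcal C,m)$ is the Ziegler restriction of a tame arrangement $\mathcal A$ in $\mathbb K^\ell$. One can choose $\mathcal A$ so that every arrangement in $\mathbb K^\ell$ with the same intersection lattice is tame.*

We also obtain three classes in which tameness can be read off from the combinatorics.

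**Theorem 1.7.** *An arrangement $\mathcal A$ in $\mathbb K^\ell$ is tame in each of the following cases.*

1. *Some $H_0\in\mathcal A$ contains every flat $X$ with $\operatorname{codim}X\le\ell-2$ and $|\mathcal A_X|>\operatorname{codim}X$. Equivalently, $\mathcal A$ is the cone over an affine arrangement which has normal crossings outside finitely many points.*
2. *$\mathcal A$ is **paving**, that is, any set of at most $\ell-1$ of its defining forms is independent.*
3. *$\mathcal A$ consists of the coordinate hyperplanes and of hyperplanes $x_i=ax_j$ with $a\ne0$, and the associated gain graph has no balanced cycle of length less than $\ell$.*

Here a cycle is balanced if the product of its gains $a$, taken along an orientation, is $1$.

**Example 1.8.** Let $\mathcal A$ be the cone over the hyperplanes $x_i-x_j=c_{ij}$, $1\le i<j\le n$, with generic $c_{ij}$. Each triple of indices gives a non-free flat of codimension three at infinity. Nevertheless $\mathcal A$ is tame. The matroid $M$ is that of the complete graph, and $\sum_i h_i(M)x^i=\prod_{j=1}^{n-2}(1+jx)$. Theorem 1.5 gives $\operatorname{pd}_S\Omega^p(\mathcal A)=p$ for $0\le p\le n-2$.

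Theorem 1.5 (2) is an exact criterion for equality with $\widetilde\Omega^p$. For tameness itself our condition is only sufficient, and we do not obtain a characterization of all tame arrangements.

The proof replaces the forms $\alpha_H$, $H\in\mathcal B$, by independent variables. This produces a multigraded reflexive module of the kind described by Klyachko [K]. We compute its Betti numbers by the Koszul method familiar from Hochster's formula and Yanagawa's squarefree modules [Ya]. Matroid invariants occur in multigraded resolutions in work of Tchernev [Tc] and Perling [P], and Tutte polynomials occur as Hilbert series in work of Berget [Be]. The constants defining $M$ come from the proof in [ABCHT]. The main new point is a rank inequality, Lemma 4.2, which allows us to specialize the variables back without losing exactness or reflexivity.

In §2 we collect standard results. In §3 we resolve the multigraded module. Theorems 1.4 and 1.5 are proved in §4, and Theorems 1.6 and 1.7 in §5.

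## 2. Preliminaries

We use the following facts over an arbitrary field.

**Proposition 2.1** (see [OT, Chapter 4]).

1. *$\Omega^p(\mathcal A)$ is reflexive. Thus it has depth at least two at each prime of height at least two, and $\operatorname{pd}_S\Omega^p(\mathcal A)\le\ell-2$.*
2. *$\Omega^1(\mathcal A)$ and $D(\mathcal A)$ are dual to each other.*
3. *If $\mathcal A\neq\emptyset$ is free, then $\Omega^p(\mathcal A)=\bigwedge^p\Omega^1(\mathcal A)$, and the Euler derivation $\theta_E$ is part of a homogeneous basis of $D(\mathcal A)$.*

**Proposition 2.2** (Terao; see [OT, §4.3]). *For $H\notin\mathcal A'$ there is a homogeneous polynomial $b_H\notin(\alpha_H)$ of degree $|\mathcal A'|-|\{L\cap H\mid L\in\mathcal A'\}|$ such that $\theta(\alpha_H)\in(\alpha_H,b_H)$ for all $\theta\in D(\mathcal A')$.*

**Lemma 2.3** (Acyclicity lemma, [PS]). *Let $0\to G_s\to\dots\to G_0$ be a complex of finite free modules over a Noetherian local ring of depth at least $s$. If $H_i(G)$ has finite length for all $i>0$, then $H_i(G)=0$ for all $i>0$.*

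The Tutte polynomial of a matroid $M$ of rank $r$ on $E$ is
$$T_M(x,y)=\sum_{T\subset E}(x-1)^{r-\operatorname{rk}T}(y-1)^{|T|-\operatorname{rk}T}.$$
The numbers $h_i(M)$ form the $h$-vector of the broken circuit complex.

**Proposition 2.4** (see [Br], [Bj]).

1. *If $E=\emptyset$, then $h_0(M)=1$ and all other $h_i(M)$ vanish. If $M$ has a loop, then all $h_i(M)$ vanish.*
2. *If $e$ is a coloop, then $h_i(M)=h_i(M\setminus e)$. If $e$ is neither a loop nor a coloop, then $h_i(M)=h_i(M\setminus e)+h_{i-1}(M/e)$.*
3. *If $M$ is loopless with $c$ connected components, then $h_i(M)\ne0$ if and only if $0\le i\le r-c$.*

Finally, the **Ziegler restriction** of $\mathcal A$ onto $H\in\mathcal A$ is $\mathcal A^H=\{L\cap H\mid L\in\mathcal A\setminus\{H\}\}$, with multiplicity $m^H(X)=|\mathcal A_X|-1$.

## 3. A multigraded module of forms

Let $W$ be a finite-dimensional vector space and let $\lambda=(\lambda_e)_{e\in E}$ be a finite family in $W$. Let $M$ be its matroid, $U$ its span, and $U'$ a complement of $U$ in $W$. For $T\subset E$, put
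$$W^p_T=\{\eta\in\textstyle\bigwedge^pW\mid\lambda_e\wedge\eta=0\ \text{ for all }e\in T\}.$$
Let $I$ be a basis of $T$ and put $\lambda_I=\bigwedge_{e\in I}\lambda_e$. Extending $(\lambda_e)_{e\in I}$ to a basis of $W$ shows that multiplication by $\lambda_I$ is an isomorphism
$$\textstyle\bigwedge^{p-\operatorname{rk}T}\big(W/\langle\lambda_e\mid e\in T\rangle\big)\ \xrightarrow{\ \sim\ }\ W^p_T.\tag{3.1}$$

Order $E$. Let $C^p(W,\lambda)$ be the complex whose $i$-th term is $\bigoplus_{J\subset E,\,|J|=i}W^p_J$. Its differential is the alternating sum of the inclusions $W^p_J\subset W^p_{J\setminus e}$. The decomposition $W=U\oplus U'$ gives
$$C^p(W,\lambda)=\bigoplus_q C^q(U,\lambda)\otimes\textstyle\bigwedge^{p-q}U'.\tag{3.2}$$

**Lemma 3.1.** *The homology of $C^q(U,\lambda)$ is concentrated in degree $q$, where it has dimension $h_q(M)$.*

**Proof.** We use induction on $|E|$ and compare with Proposition 2.4. The case $E=\emptyset$ is clear. Take $e\in E$.

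If $e$ is a loop, then $U^q_{J\cup e}=U^q_J$ for all $J$. The complex is the cone of an isomorphism, so it is exact.

If $e$ is a coloop, write $U=U_1\oplus\mathbb K\lambda_e$, where $U_1$ is spanned by the other vectors. For $e\notin J$,
$$U^q_J=(U_1)^q_J\oplus\lambda_e\wedge(U_1)^{q-1}_J,\qquad U^q_{J\cup e}=\lambda_e\wedge(U_1)^{q-1}_J.$$
Thus the complex is the direct sum of $C^q(U_1,\lambda\setminus e)$ and an exact complex.

In the remaining case, (3.1) gives an exact sequence of complexes
$$0\to C^q(U,\lambda\setminus e)_\bullet\to C^q(U,\lambda)_\bullet\to C^{q-1}(U/\mathbb K\lambda_e,\lambda/e)_{\bullet-1}\to0 .$$
Both smaller families span their ambient spaces. By induction, both outer complexes have homology only in degree $q$, of dimensions $h_q(M\setminus e)$ and $h_{q-1}(M/e)$. The claim follows. ∎

From now on, assume that $\dim W=\ell$ and that all $\lambda_e$ are nonzero. Let $R=\mathbb K[t_e\mid e\in E]$ and $t_E=\prod_et_e$. For $0\le p\le\ell$, define
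$$N^p(\lambda)=\{\eta\in t_E^{-1}R\otimes\textstyle\bigwedge^pW\mid\lambda_e\wedge\eta\text{ has no pole along }t_e=0\text{ for all }e\}.$$
This is a finitely generated $\mathbb Z^E$-graded $R$-module. Explicitly,
$$N^p(\lambda)=\bigoplus_{u\in\mathbb Z_{\ge-1}^E}t^u\,W^p_{\{e\,\mid\, u_e=-1\}}.\tag{3.3}$$
Let $\mathbf 1_T$ denote the characteristic vector of $T\subset E$.

**Proposition 3.2.** *The space $\operatorname{Tor}_i^R(N^p(\lambda),\mathbb K)_u$ vanishes unless $u=-\mathbf 1_T$ for a flat $T$ of $M$. In that case it is*
$$Z_{i,T}\otimes\textstyle\bigwedge^{p-i-\operatorname{rk}T}U',$$
*where $Z_{i,T}$ has dimension $h_i(M/T)$ and is a subquotient of a direct sum of copies of $\bigwedge^{i+\operatorname{rk}T}U$.*

**Proof.** Write $N=N^p(\lambda)$. In degree $u$, the Koszul complex of $N$ has $i$-th term $\bigoplus_{|J|=i}N_{u-\mathbf 1_J}$. It is zero if some $u_e\le-2$.

Suppose that some $u_e\ge1$. By (3.3), multiplication by $t_e$ is an isomorphism $N_{u-\mathbf 1_{J\cup e}}\to N_{u-\mathbf 1_J}$ for every $J\not\ni e$. Hence the complex is exact.

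It remains to treat $u=-\mathbf 1_T$ with $T\subset E$. The $i$-th term is then $\bigoplus_{J\subset E\setminus T,\,|J|=i}W^p_{T\cup J}$. By (3.1), this is the complex $C^{p-\operatorname{rk}T}$ of the contracted family $\lambda/T$. Now apply (3.2) and Lemma 3.1. If $T$ is not a flat, then $M/T$ has a loop and the homology vanishes. ∎

For $T\subset E$, let $\pi_p(T)$ be the projective dimension of $N^p(\lambda|_T)$ over $\mathbb K[t_e\mid e\in T]$. Here the subfamily $\lambda|_T$ is still regarded as a family in $W$. Clearly $\pi_p(\emptyset)=0$.

**Corollary 3.3.** *For $T\ne\emptyset$ we have $\pi_p(T)\le\min\{p,\operatorname{rk}T-1\}$. If $\operatorname{rk}T\ge2$, then $\pi_p(T)=\operatorname{rk}T-1$ if and only if $M|_T$ is connected and $\operatorname{rk}T-1\le p\le\ell-1$.*

**Proof.** Let $F$ be a flat of $M|_T$, and let $c$ be the number of components of $(M|_T)/F$. By Propositions 3.2 and 2.4 (3), $F$ contributes to $\operatorname{Tor}_i$ exactly when
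$$0\le i\le\operatorname{rk}T-\operatorname{rk}F-c,\qquad 0\le p-i-\operatorname{rk}F\le\ell-\operatorname{rk}T.$$
If $F=T$, then $i=0$. Otherwise $c\ge1$. This proves the bound. The value $i=\operatorname{rk}T-1\ge1$ forces $F=\emptyset$ and $c=1$, and then the second condition is the stated range of $p$. ∎

## 4. The multiple addition theorem

Let $\mathcal A=\mathcal A'\cup\mathcal B$ be as in Theorem 1.5. Choose a homogeneous basis $\theta_1=\theta_E,\theta_2,\dots,\theta_\ell$ of $D(\mathcal A')$ with $\deg\theta_i=d_i$ for $i\ge2$. Let $\omega_1,\dots,\omega_\ell$ be the dual basis of $\Omega^1(\mathcal A')$, and let $W$ be its $\mathbb K$-span. Then
$$\Omega^p(\mathcal A')=S\otimes\textstyle\bigwedge^pW .$$

Let $H\in\mathcal B$, so that $\deg b_H=d$. By Proposition 2.2 there are constants $c_{H,i}$ such that
$$\theta_i(\alpha_H)\equiv c_{H,i}\,b_H\pmod{\alpha_H}.$$
Here $c_{H,i}=0$ if $i=1$ or $d_i<d$. Put $\lambda_H=\sum_ic_{H,i}\,\omega_i\in W$. Since $d\alpha_H=\sum_i\theta_i(\alpha_H)\omega_i$, we have
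$$d\alpha_H\equiv b_H\lambda_H\pmod{\alpha_H\Omega^1(\mathcal A')}.\tag{4.1}$$
At the generic point of $H$, the module $\Omega^1(\mathcal A')$ equals $\Omega^1_V$ and $d\alpha_H$ does not vanish. Hence $\lambda_H\ne0$.

We define $M$ to be the matroid of $\lambda=(\lambda_H)_{H\in\mathcal B}$. Below, $\operatorname{rk}$ always means rank in $M$. The span $U$ of $\lambda$ is concentrated in degree $-d$. We choose a graded complement $U'$, which has a basis of degrees $-e_1,\dots,-e_{\ell-r}$.

**Lemma 4.1.** *We have*
$$\Omega^p(\mathcal A)=\{\omega\in Q(\mathcal B)^{-1}S\otimes\textstyle\bigwedge^pW\mid\lambda_H\wedge\omega\text{ has no pole along }H\text{ for all }H\in\mathcal B\}.$$

**Proof.** Membership of a rational form in either side is tested at the primes $\mathfrak q$ of height one. If $\mathfrak q\ne(\alpha_H)$ for all $H\in\mathcal B$, both conditions say that $\omega\in\Omega^p(\mathcal A')_{\mathfrak q}$.

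Let $\mathfrak q=(\alpha_H)$ with $H\in\mathcal B$. Then $\Omega^p(\mathcal A')_{\mathfrak q}=(\Omega_V^p)_{\mathfrak q}$, and $b_H$ is a unit. If $\omega$ has at most a simple pole along $H$, then $d\alpha_H\wedge\omega-b_H\lambda_H\wedge\omega$ is regular along $H$ by (4.1). So the two conditions agree. ∎

The following inequality takes the place of local freeness.

**Lemma 4.2.** *Let $X\in L(\mathcal A)$ and $T=\mathcal A_X\cap\mathcal B$.*

1. *If $X$ is interior, then $(\lambda_H)_{H\in T}$ and $(\alpha_H)_{H\in T}$ have the same matroid. In particular, $\operatorname{rk}T=\operatorname{codim}X$.*
2. *If $X$ is not interior, then $\operatorname{rk}T\le\operatorname{codim}X-1$.*

**Proof.** Let $\mathfrak p$ be the ideal of $X$, and let $\kappa$ be the residue field of $S_{\mathfrak p}$.

(1) Since $X$ is interior, $W\otimes\kappa=\Omega^1(\mathcal A')\otimes\kappa=V^*\otimes\kappa$. For $H\in T$, (4.1) reads $d\alpha_H=b_H\lambda_H$ in this space. Since $d\alpha_H\ne0$, the image of $b_H$ in $\kappa$ is nonzero. So the two families have the same matroid over $\kappa$, and hence over $\mathbb K$.

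(2) Choose coordinates with $X=\{x_1=\dots=x_c=0\}$, and choose $L\in\mathcal A'$ containing $X$. The derivations
$$\sum_{i\le c}x_i\partial_{x_i},\quad\partial_{x_{c+1}},\ \dots,\ \partial_{x_\ell}$$
belong to $D(\mathcal A_X)_{\mathfrak p}=D(\mathcal A)_{\mathfrak p}$. Their pairing with the forms
$$d\alpha_L/\alpha_L,\quad dx_{c+1},\ \dots,\ dx_\ell\ \in\Omega^1(\mathcal A')$$
is the identity matrix. Therefore their images span a subspace of dimension $\ell-c+1$ in $D(\mathcal A')\otimes\kappa=(W\otimes\kappa)^*$.

Let $\theta$ be one of these derivations and let $H\in T$. By (4.1), $b_H\lambda_H(\theta)\in\alpha_HS_{\mathfrak p}$. This ideal is prime and does not contain $b_H$. Hence $\lambda_H(\theta)\in\alpha_HS_{\mathfrak p}\subset\mathfrak pS_{\mathfrak p}$.

Thus every $\lambda_H$ with $H\in T$ annihilates a subspace of dimension $\ell-c+1$. This gives $\operatorname{rk}T\le c-1$. ∎

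**Proof of Theorem 1.5.** Apply §3 with $E=\mathcal B$, and make $S$ an $R$-algebra by $t_H\mapsto\alpha_H$. The grading of $W$ gives $N^p(\lambda)$ an additional $\mathbb Z$-grading. Let $F_\bullet$ be a minimal free resolution of $N^p(\lambda)$ respecting both gradings, and put
$$G_\bullet=F_\bullet\otimes_RS,\qquad\widetilde\Omega^p=N^p(\lambda)\otimes_RS.$$
These are graded by total degree, where $\deg t_H=1$.

For a prime $\mathfrak q\subset S$, let $X$ be the intersection of those $H\in\mathcal A$ with $\alpha_H\in\mathfrak q$. Put
$$T=\{H\in\mathcal B\mid\alpha_H\in\mathfrak q\}=\mathcal A_X\cap\mathcal B.$$
The map $R\to S_{\mathfrak q}$ inverts $t_H$ for every $H\notin T$. By (3.3),
$$N^p(\lambda)[t_H^{-1}\mid H\notin T]=N^p(\lambda|_T)\otimes_{\mathbb K}\mathbb K[t_H^{\pm1}\mid H\notin T].$$
Projective resolutions of a module are homotopy equivalent. Hence $G_{\mathfrak q}$ is homotopy equivalent to the complex $G^T$ obtained by tensoring a minimal resolution of $N^p(\lambda|_T)$ with $S_{\mathfrak q}$. The complex $G^T$ has length $\pi_p(T)$, and its differentials have entries in $\mathfrak qS_{\mathfrak q}$.

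If $T\neq\emptyset$, Corollary 3.3 and Lemma 4.2 give
$$\pi_p(T)+1\ \le\ \operatorname{rk}T\ \le\ \operatorname{codim}X\ \le\ \operatorname{ht}\mathfrak q.\tag{4.2}$$

*Step 1: $G_\bullet$ is a minimal free resolution.* Suppose that its higher homology is nonzero, and take $\mathfrak q$ minimal in the support. Then $G^T$ has higher homology of finite length. Its length is at most $\operatorname{ht}\mathfrak q$, by (4.2) or because $\pi_p(\emptyset)=0$. Lemma 2.3 gives a contradiction.

Thus $G_\bullet$ resolves $\widetilde\Omega^p$. It is minimal because the entries of its differentials lie in the ideal generated by the $\alpha_H$. Likewise each $G^T$ is a minimal resolution of $\widetilde\Omega^p_{\mathfrak q}$. The Auslander–Buchsbaum formula gives
$$\operatorname{depth}\widetilde\Omega^p_{\mathfrak q}=\operatorname{ht}\mathfrak q-\pi_p(T).\tag{4.3}$$

In Proposition 3.2, the multidegree contributes $-|T|$ to the total degree, and $Z_{i,T}$ contributes $-d(i+\operatorname{rk}T)$. The exterior power of $U'$ contributes the degrees $-e_J$. This proves (1).

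*Step 2: $\widetilde\Omega^p$ is a submodule of $\Omega^p(\mathcal A)$.* By Lemma 4.1, the substitution $t_H\mapsto\alpha_H$ defines a graded map
$$\sigma:\widetilde\Omega^p\to\Omega^p(\mathcal A).$$
If $\operatorname{ht}\mathfrak q\le1$, then $|T|\le1$. For $T=\emptyset$, both localizations are $S_{\mathfrak q}\otimes\bigwedge^pW$.

For $T=\{H\}$, extend $\lambda_H$ to a basis of $W$. Both localizations are free on the exterior monomials of degree $p$ in this basis, with $\lambda_H$ replaced by $\lambda_H/\alpha_H$. Hence $\sigma$ is an isomorphism in codimension one.

By (4.2) and (4.3), $\widetilde\Omega^p$ has positive depth at every nonzero prime. So it is torsion-free, and $\sigma$ is injective.

*Step 3: the criterion for equality.* Suppose that $\sigma$ is not surjective, and let $\mathfrak q$ be an associated prime of its cokernel. Then $\operatorname{ht}\mathfrak q\ge2$ by Step 2. Proposition 2.1 (1) and the depth lemma give $\operatorname{depth}\widetilde\Omega^p_{\mathfrak q}=1$.

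By (4.3), $\pi_p(T)=\operatorname{ht}\mathfrak q-1\ge1$. So $T\ne\emptyset$, and all inequalities in (4.2) are equalities. Lemma 4.2 shows that $X$ is interior and that $M|_T$ is the matroid of $\mathcal A_X$. By Corollary 3.3, this matroid is connected and $2\le\operatorname{codim}X\le p+1$. Thus $|\mathcal A_X|>\operatorname{codim}X$, and $\mathcal B$ does not cross normally up to codimension $p+1$.

Conversely, let $p\le\ell-1$, and suppose that an interior flat $X$ of codimension at most $p+1$ has $|\mathcal A_X|>\operatorname{codim}X$. The matroid of $\mathcal A_X$ has a connected component of rank at least two. Replace $X$ by the intersection of the hyperplanes in this component, which is again an interior flat.

Let $\mathfrak q$ be the ideal of $X$. Lemma 4.2 (1), Corollary 3.3 and (4.3) give $\operatorname{depth}\widetilde\Omega^p_{\mathfrak q}=1$, while $\operatorname{ht}\mathfrak q\ge2$. Hence $\widetilde\Omega^p$ is not reflexive, and it differs from $\Omega^p(\mathcal A)$. This proves (2).

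*Step 4: the Hilbert series.* Put $n=|\mathcal B|$. By (3.1) and (3.3),
$$\sum_p\operatorname{Hilb}(N^p(\lambda);x)\,y^p=\prod_j(1+yx^{-e_j})\sum_{T\subset\mathcal B}\frac{x^{-|T|}}{(1-x)^{n-|T|}}\,v^{\operatorname{rk}T}(1+v)^{r-\operatorname{rk}T}.$$
By Step 1, passing from $N^p(\lambda)$ to $\widetilde\Omega^p$ multiplies the Hilbert series by $(1-x)^{n-\ell}$. Finally,
$$\sum_{T\subset\mathcal B}w^{|T|}v^{\operatorname{rk}T}(1+v)^{r-\operatorname{rk}T}=(vw)^r\,T_M\Big(1+\frac{1+v}{vw},\,1+w\Big).$$
This proves (3). ∎

**Proof of Theorem 1.4.** Let $\mathcal A=\mathcal A'\cup\mathcal B$. For $p\le\ell-3$, Theorem 1.5 gives $\Omega^p(\mathcal A)=\widetilde\Omega^p$, so $\operatorname{pd}_S\Omega^p(\mathcal A)\le p$. For $p\ge\ell-2$, the inequality follows from Proposition 2.1 (1). ∎

The same calculation determines the derivation module. Write $\beta(M')=h_{\operatorname{rk}M'-1}(M')$ for Crapo's beta invariant.

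**Corollary 4.3.** *Assume that $\mathcal B$ crosses normally in all codimensions, and let $c$ be the number of connected components of $M$.*

1. *We have $\operatorname{pd}_S\Omega^p(\mathcal A)=p$ for $0\le p\le r-c$.*
2. *The $i$-th term of the minimal free resolution of $D(\mathcal A)$ is*
$$\bigoplus_{\substack{T\text{ a flat of }M\\ \operatorname{rk}T=r-1-i}}S\big[-d-|\mathcal B\setminus T|\,\big]^{\oplus\beta(M/T)},$$
*with the additional summand $\bigoplus_jS[-e_j]$ when $i=0$.*

**Proof.** For (1), take $T=J=\emptyset$ and $i=p$ in Theorem 1.5 (1), and use Proposition 2.4 (3).

For (2), contraction with $dx_1\wedge\dots\wedge dx_\ell/Q(\mathcal A)$ gives $D(\mathcal A)\simeq\Omega^{\ell-1}(\mathcal A)[-|\mathcal A|]$. Here $|\mathcal A|=|\mathcal B|+rd+\sum_je_j$. For $p=\ell-1$, a nonzero summand in Theorem 1.5 (1) has $i+\operatorname{rk}T\in\{r-1,r\}$.

In the first case $J=\{1,\dots,\ell-r\}$, which gives the displayed terms. In the second case Proposition 2.4 (3) forces $T=\mathcal B$ and $i=0$. Then $J$ omits one index $j$, which gives $S[-e_j]$. ∎

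## 5. Ziegler restrictions and combinatorial tameness

**Proof of Theorem 1.7.** (1) Take $\mathcal A'=\{H_0\}$, which is free with exponents $(1,0,\dots,0)$. Every other hyperplane is admissible, and a flat is interior exactly when it is not contained in $H_0$. So Theorem 1.4 applies.

(2) Every flat of codimension at most $\ell-2$ satisfies $|\mathcal A_X|=\operatorname{codim}X$. If $\mathcal A\neq\emptyset$, apply (1) with any $H_0\in\mathcal A$. The empty arrangement is free.

(3) Let $\mathcal A'$ consist of the coordinate hyperplanes, so that $d=1$. On $H=\{x_i=ax_j\}$, exactly two coordinate hyperplanes have the same restriction. Hence $H$ is admissible.

By (4.1), $\lambda_H$ is proportional to $dx_i/x_i-dx_j/x_j$. Thus $M$ is the cycle matroid of the underlying multigraph.

Suppose that an interior flat $X$ of codimension at most $\ell-2$ has $|\mathcal A_X|>\operatorname{codim}X$. By Lemma 4.2 (1), $\mathcal A_X$ contains a cycle of length at most $\ell-1$. No coordinate vanishes identically on $X$, so the equations of this cycle force the product of its gains to be $1$. This contradicts the hypothesis, and Theorem 1.4 applies. ∎

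When $\mathcal A'=\{H_0\}$, we may take $b_H=1$ and let $\theta_2,\dots,\theta_\ell$ be constant derivations spanning $H_0$. Then $\lambda_H$ is identified with $\alpha_H|_{H_0}$. So $M$ is the matroid of the Ziegler restriction onto $H_0$, with each hyperplane repeated according to its multiplicity. In this case the Betti numbers in Theorem 1.5 depend only on $L(\mathcal A)$ and $H_0$.

**Proof of Theorem 1.6.** List defining forms $a_1,\dots,a_n$ of $\mathcal C$, repeating each according to $m$. Each circuit of this family has a linear relation $\sum_i\gamma_ia_i=0$, unique up to a scalar. Since $\mathbb K$ is infinite, we can choose $c_1,\dots,c_n\in\mathbb K$ such that
$$\sum_i\gamma_ic_i\ne0\quad\text{for every circuit.}\tag{5.1}$$
Add a coordinate $z$ and put
$$H_0=\{z=0\},\qquad H_i=\{a_i-c_iz=0\},\qquad\mathcal A=\{H_0,H_1,\dots,H_n\}.$$
Condition (5.1) for circuits of size two shows that the $H_i$ are distinct. Hence the Ziegler restriction of $\mathcal A$ onto $H_0$ is $(\mathcal C,m)$.

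If $(a_i)_{i\in T}$ is dependent, then (5.1) shows that $z$ lies in the span of the forms $a_i-c_iz$, $i\in T$. Therefore every flat $X\not\subset H_0$ satisfies $|\mathcal A_X|=\operatorname{codim}X$. This is a property of the intersection lattice. By Theorem 1.7 (1), $\mathcal A$ and every other realization of its lattice are tame. ∎

By Theorem 1.5 (2) and (3), the Hilbert series of the logarithmic forms of this extension determine the entire Tutte polynomial of $(\mathcal C,m)$.

**Example 5.1.** Let $\mathcal C$ be the arrangement in $\mathbb C^4$ defined by the fifteen nonzero linear forms with coefficients in $\{0,1\}$. This arrangement of Edelman and Reiner is not tame; see [CDFV, §5]. Let $\mathcal A$ be its extension in $\mathbb C^5$ constructed above, which is tame.

No two of the fifteen forms are proportional, and a two-dimensional space contains at most three of them. So any four of them satisfy at most one linear relation, up to a scalar. By (5.1), any four of the forms $a_i-c_iz$ are independent. Hence $\mathcal A\setminus\{H_0\}$ is paving, and it is tame by Theorem 1.7 (2).

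Thus $\mathcal A$ and $\mathcal A\setminus\{H_0\}$ are both tame, while $(\mathcal A^{H_0},m^{H_0})=(\mathcal C,1)$ is not. Both conclusions of Theorem 1.2 therefore fail without local freeness.
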